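\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\be}{\mathbf e}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\title{Weyl chambers, lattice points, and exceptional isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
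We show that the Grothendieck ring and the Chow ring of the toric variety of Weyl chambers are isomorphic over $\ZZ$ exactly when every component of the root system has type $A$, $B$, or $G_2$. This answers a question of Eur, Fink, Larson, and Spink. These are also the only root systems with a Postnikov-type formula for the lattice points of generalized permutohedra. The obstruction is that the Steenrod square fails to lift to a derivation. We construct an isomorphism for every root system after inverting the bad primes, and an integral isomorphism for every smooth type $B$ generalized permutohedron.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Phi$ be a reduced crystallographic root system of rank $n$ with Weyl group $W$. Write $M$ for its root lattice and $N$ for the dual lattice. The Weyl chambers are the maximal cones of a fan $\Sigma_\Phi$ in $N\otimes\RR$, which defines a smooth projective toric variety $X_\Phi$. A \textbf{lattice generalized $\boldsymbol\Phi$-permutohedron} is a polytope with vertices in $M$ whose normal fan is refined by $\Sigma_\Phi$. Up to translation, examples include the polytopes of matroids in type $A$ and of delta-matroids in type $B$.

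Postnikov \cite{Pos09} found that in type $A$ the number of lattice points of such a polytope can be read off from the volume polynomial, by replacing powers with binomial coefficients. Berget, Eur, Spink, and Tseng \cite{BEST} explained this through a ring isomorphism between the Grothendieck ring $K(X_\Phi)$ and the Chow ring $A^\bullet(X_\Phi)$. Unlike the Chern character, this \textbf{exceptional isomorphism} has no denominators. Similar isomorphisms exist for stellahedral varieties \cite{EHL} and for wonderful varieties \cite{LLPP}.

Eur, Fink, Larson, and Spink \cite{EFLS} constructed an exceptional isomorphism in type $B$. It underlies both their lattice point formula and their intersection computations for delta-matroids; see also \cite{Tha25} for lattice points in type $B$. They raised the question of whether $K(X_\Phi)$ and $A^\bullet(X_\Phi)$ are isomorphic for arbitrary $\Phi$, as one of two obstacles to a theory covering all types \cite[Remark 3.6]{EFLS}. We answer this question for every root system.

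\subsection{The combinatorial statement}

\begin{defn}\label{def:binomial}
A smooth projective toric variety $X$ of dimension $n$ has a \textbf{binomial formula} if there are divisor classes $D_0,D_1,\dots,D_k$, with $D_1,\dots,D_k$ generating $\Pic(X)$, such that
\begin{equation}\label{eq:binomial}
\chi\Big(\cO\big(D_0+\sum_{i=1}^k c_iD_i\big)\Big)=\sum_{a_1+\dots+a_k=n}\Big(\int_X D_1^{a_1}\cdots D_k^{a_k}\Big)\binom{c_1}{a_1}\cdots\binom{c_k}{a_k}
\end{equation}
for all integers $c_1,\dots,c_k$.
\end{defn}

For $X=X_\Phi$, divisor classes are signed Minkowski sums of lattice generalized $\Phi$-permutohedra, up to translation. The integrals in \eqref{eq:binomial} are mixed volumes, and the left side counts lattice points whenever $D_0+\sum c_iD_i$ is the class of a polytope. The formulas \cite[Theorem 11.3]{Pos09} and \cite[Theorem A(c)]{EFLS} both have this form, with the $D_i$ given by simplices or their negatives. Ardila, Castillo, Eur, and Postnikov asked for analogues of these simplices in the other types \cite[Question 9.3]{ACEP}. Our first result shows that, apart from $G_2$, no choice of polytopes extends the lattice point formula.

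\begin{maintheorem}\label{thm:A}
The variety $X_\Phi$ has a binomial formula if and only if every irreducible component of $\Phi$ has type $A$, $B$, or $G_2$.
\end{maintheorem}

As usual, we identify $C_2$ with $B_2$ and $D_3$ with $A_3$. Types $B_n$ and $C_n$ have the same chambers and differ only in their lattices, yet they behave differently for all $n\geq3$.

\subsection{The geometric statements}

For a subring $R\subseteq\QQ$, a subscript $R$ denotes the tensor product with $R$. Let $\ZZ_{(2)}$ be the ring of fractions with odd denominator. The first Steenrod operation on the mod $2$ Chow ring is a derivation that squares every divisor class.

\begin{defn}
A \textbf{Steenrod lift} on $X$ is a derivation $\delta$ of $A^\bullet(X)_{\ZZ_{(2)}}$ that raises degrees by one and satisfies $\delta(x)\equiv x^2\pmod 2$ for all $x$ of degree one.
\end{defn}

\begin{maintheorem}\label{thm:B}
The following are equivalent.
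\begin{enumerate}
\item[(a)] The rings $K(X_\Phi)$ and $A^\bullet(X_\Phi)$ are isomorphic.
\item[(b)] They are isomorphic after tensoring with $\ZZ_{(2)}$.
\item[(c)] There is a Steenrod lift on $X_\Phi$.
\item[(d)] Every irreducible component of $\Phi$ has type $A$, $B$, or $G_2$.
\end{enumerate}
\end{maintheorem}

The isomorphisms in (a) and (b) are arbitrary ring isomorphisms. They need not respect the Weyl group or come from torus-equivariant maps. In the remaining types, then, one must invert $2$. The next theorem shows that little more is needed.

\begin{maintheorem}\label{thm:C}
Let $\Phi$ be irreducible with Coxeter number $h$, and define $R$ by the table
\[
\begin{array}{c|cccc}
\Phi & A_n,\ B_n,\ G_2 & C_n\ (n\ge3),\ D_n\ (n\ge 4),\ F_4 & E_6,\ E_7 & E_8\\ \hline
R & \ZZ & \ZZ[1/2] & \ZZ[1/6] & \ZZ[1/30].
\end{array}
\]
Then $K(X_\Phi)_R\cong A^\bullet(X_\Phi)_R$ as rings. Over $\ZZ[1/(2h)]$ there is a $W$-equivariant isomorphism, given by the same formula in every type.
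\end{maintheorem}

By contrast, the denominators of the Chern character can involve every prime up to $n$. The proof of Theorem~\ref{thm:C} also extends the type $B$ isomorphism of \cite{EFLS} to smooth coarsenings of $\Sigma_{B_n}$.

\begin{maintheorem}\label{thm:D}
If the toric variety $X$ of an $n$-dimensional lattice generalized $B_n$-permutohedron is smooth, then $K(X)\cong A^\bullet(X)$ as rings.
\end{maintheorem}

In \S\ref{sec:prelim} we show that a binomial formula produces an isomorphism, and that an isomorphism produces a Steenrod lift. In \S\ref{sec:obstruction} we rule out Steenrod lifts in types $C_3$ and $D_4$, and deduce Theorems~\ref{thm:A} and~\ref{thm:B}. Theorems~\ref{thm:C} and~\ref{thm:D} are proved in \S\ref{sec:construction}. Remark~\ref{rem:open} records what we leave open.

\section{From binomial formulas to derivations}\label{sec:prelim}

\subsection{$K$-rings and Chow rings of toric varieties}

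We work over an algebraically closed field. Let $X$ be a smooth projective toric variety of dimension $n$ with character lattice $M$. For a ray $\rho$ of its fan, let $u_\rho$ be the primitive generator, $D_\rho$ the invariant divisor, and $x_\rho\in A^1(X)$ the class of $D_\rho$. We use the following standard facts.
\begin{itemize}
\item The ring $A^\bullet(X)$ is generated by the $x_\rho$. Its defining relations are $\sum_\rho\langle m,u_\rho\rangle x_\rho=0$ for $m\in M$, and $x_{\rho_1}\cdots x_{\rho_k}=0$ whenever $\rho_1,\dots,\rho_k$ lie in no common cone. It is a free abelian group, and the pairing $\int_X ab$ is perfect \cite[\S5.2]{Ful93}.
\item The group $K(X)$ is free of the same rank and is spanned by line bundles \cite{Mor93,VV03}.
\end{itemize}
In particular $\ch\colon K(X)\to A^\bullet(X)_\QQ$ is injective, and the pairing $\chi(\xi\eta)$ is nondegenerate by Hirzebruch--Riemann--Roch.

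Let $I\subset K(X)$ be the nilpotent ideal of classes of rank zero. The map $L\mapsto[L]-1$ is a surjective homomorphism $\Pic(X)\to I/I^2$ with left inverse $c_1$. Thus $c_1$ identifies $I/I^2$ with $A^1(X)$.

\begin{lem}\label{lem:iso}
Let $\psi\colon A^\bullet(X)_R\to K(X)_R$ be a ring homomorphism such that $\psi(x)\in I_R$ and $c_1(\psi(x))=x$ for all $x$ of degree one. Then $\psi$ is an isomorphism.
\end{lem}

\begin{proof}
The elements $\psi(x)$ span $I_R/I_R^2$ and $I_R$ is nilpotent, so $\psi$ is surjective. Its source and target are free $R$-modules of the same finite rank.
\end{proof}

\subsection{Binomial formulas}

\begin{prop}\label{prop:binomial}
If $X$ has a binomial formula, then $[\cO(D_i)]\mapsto1+D_i$ for $1\le i\le k$ defines a ring isomorphism $K(X)\to A^\bullet(X)$.
\end{prop}

\begin{proof}
Let $S=\ZZ[y_1,\dots,y_k]$. Define $p\colon S\to K(X)$ by $y_i\mapsto[\cO(D_i)]-1$, and $q\colon S\to A^\bullet(X)$ by $y_i\mapsto D_i$. Both maps are surjective; for $p$, note that $[\cO(-D_i)]$ is a polynomial in the nilpotent element $p(y_i)$.

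Expand $[\cO(D_i)]^{c_i}=(1+p(y_i))^{c_i}$ in \eqref{eq:binomial} and compare the coefficients of $\prod_i\binom{c_i}{a_i}$. This gives
\[
\chi\big([\cO(D_0)]\cdot p(f)\big)=\int_X q(f)\qquad\text{for all }f\in S.
\]
Call the common value $\lambda(f)$. Both pairings are nondegenerate and $[\cO(D_0)]$ is a unit, so
\[
\ker p=\{f\in S:\lambda(fg)=0\text{ for all }g\in S\}=\ker q.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:ABG}
If every component of $\Phi$ has type $A$, $B$, or $G_2$, then $X_\Phi$ has a binomial formula.
\end{prop}

\begin{proof}
Both sides of \eqref{eq:binomial} are multiplicative on products, so we may assume that $\Phi$ is irreducible. Both sides are polynomials in the $c_i$, so it suffices to know the formula on a Zariski dense set.

In type $B$, take $D_1,\dots,D_k$ to be the classes of the simplices in \cite[Theorem A]{EFLS}, and $-D_0$ the class of the unit cube. Part (a) of that theorem says that the simplices generate $\Pic(X_\Phi)$, and part (c) is \eqref{eq:binomial}.

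In type $A$, the faces $\Delta_1,\dots,\Delta_k$ of the standard simplex $\Delta$ generate $\Pic(X_\Phi)$ \cite{ABD10}. By \cite[Theorems 9.3 and 11.3]{Pos09}, for positive integers $y_i$ the number of lattice points of $\sum y_i\Delta_i-\Delta$ is
\[
\sum_{a_1+\dots+a_k=n}\Big(\int\Delta_1^{a_1}\cdots\Delta_k^{a_k}\Big)\prod_i\binom{y_i+a_i-1}{a_i}.
\]
This is \eqref{eq:binomial} with $D_0=-\Delta$, $D_i=-\Delta_i$, and $c_i=-y_i$.

In type $G_2$, the short roots form a system of type $A_2$ and span $M$. So there are birational morphisms $X_{G_2}\to X_{A_2}\to\PP^2$. Let $H$ be the pullback of a line, and let $E_1,\dots,E_9$ be the total transforms of the exceptional curves. These classes form an orthogonal basis of the Picard group, with $H^2=1$ and $E_i^2=-1$. Riemann--Roch gives
\[
\chi\Big(\cO\big(-2H+cH+\sum_i c_iE_i\big)\Big)=\binom c2-\sum_i\binom{c_i}2,
\]
which is \eqref{eq:binomial} with $D_0=-2H$.
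\end{proof}

\subsection{Steenrod lifts}

The relation between Steenrod operations and the denominators of the Chern character is classical \cite{Ada61}. We need only an elementary instance of it.

\begin{prop}\label{prop:lift}
Let $R=\ZZ_{(2)}$. If $K(X)_R\cong A^\bullet(X)_R$ as rings, then $X$ has a Steenrod lift.
\end{prop}

\begin{proof}
Write $A=A^\bullet(X)_R$, and let $\psi\colon A\to K(X)_R$ be an isomorphism. It is automatically $R$-linear, and it takes the nilradical $A^{\geq1}$ onto the nilradical $I_R$. Since $A$ is generated in degree one, we can write
\[
\ch\circ\psi=\theta_0+\theta_1+\cdots,
\]
where $\theta_j\colon A\to A_\QQ$ raises degrees by $j$.

The map $\theta_0$ is a ring homomorphism. In degree one it is the composite of the isomorphisms $A^1\to I_R/I_R^2\to A^1$ induced by $\psi$ and $c_1$. Hence $\theta_0$ maps $A$ onto $A$, so it is a graded automorphism. After replacing $\psi$ by $\psi\circ\theta_0^{-1}$, we may assume that $\theta_0$ is the identity. The multiplicativity of $\ch\circ\psi$ then says that $\theta_1$ is a derivation.

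Put $\delta=2\theta_1$. For $x\in A^1$, write $\psi(x)=\sum_j r_j([L_j]-1)$ with $r_j\in R$, and let $l_j=c_1(L_j)$. Then $x=\sum r_jl_j$ and $\delta(x)=\sum r_jl_j^2$. So $\delta(x)$ lies in $A$, and it is congruent to $x^2$ modulo $2$ because $r_j^2\equiv r_j$. By the Leibniz rule, $\delta$ preserves $A$.
\end{proof}

\begin{lem}\label{lem:descend}
Let $f\colon X\to Y$ be a morphism of smooth projective toric varieties that is birational or has a section. If $X$ has a Steenrod lift, then so does $Y$.
\end{lem}

\begin{proof}
Let $\tau\colon A^\bullet(X)\to A^\bullet(Y)$ be $f_*$ in the first case, and the pullback along the section in the second. Then $\tau$ preserves degrees, $\tau(1)=1$, and $\tau(f^*a\cdot b)=a\,\tau(b)$. If $\delta$ is a Steenrod lift on $X$, it follows that $\tau\circ\delta\circ f^*$ is a derivation. For $y$ of degree one, $\tau(\delta(f^*y))\equiv\tau(f^*(y^2))=y^2$ modulo $2$.
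\end{proof}

\section{The two obstructions}\label{sec:obstruction}

In this section, Chow rings have coefficients in $\ZZ_{(2)}$. We name rays by their primitive generators, and call two distinct rays \textbf{adjacent} if they span a cone of the fan. In types $C_n$ and $D_n$, the root lattice consists of the vectors in $\ZZ^n$ with even coordinate sum, and
\[
N=\ZZ^n+\ZZ\,(\tfrac12,\dots,\tfrac12).
\]

\subsection{Type $C_3$}

\begin{prop}\label{prop:C3}
There is no Steenrod lift on $X_{C_3}$.
\end{prop}

\begin{proof}
The fundamental chamber is spanned by $\be_1$, $\be_1+\be_2$, and $v=(\frac12,\frac12,\frac12)$. The rays adjacent to $v$ are the $\be_i$ and the $\be_i+\be_j$. They cut out the hexagon of $(-1)$-curves on $D_v\cong X_{A_2}$. Put
\[
x=x_v,\qquad H=x_{\be_1}+x_{\be_1+\be_2}+x_{\be_1+\be_3}.
\]
The restriction of $H$ to $D_v$ is a chain of three $(-1)$-curves, so $\int xH^2=-3+4=1$. Multiplying the linear relation for the character $2\be_1$ by $x$ gives
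\[
x^2+2xH=0.
\]
Thus $\int x^2H=-2$ and $\int x^3=4$.

Suppose that $\delta$ is a Steenrod lift. Apply it to the displayed relation and divide by $2$, which is possible because the Chow ring is torsion-free. We obtain $(x+H)\delta(x)+x\,\delta(H)=0$. Modulo $2$, the degree of the left side is $\int(x^3+x^2H+xH^2)=3$, a contradiction.
\end{proof}

\subsection{A blow-down in type $D_4$}

The fundamental chamber of $D_4$ is $\{t_1\ge t_2\ge t_3\ge|t_4|\}$. It is spanned by the basis $\be_1$, $\be_1+\be_2$, $(\frac12,\frac12,\frac12,\pm\frac12)$ of $N$. Its union with its reflection in the wall $t_1=t_2$ is spanned by the basis
\[
\be_1,\quad\be_2,\quad(\tfrac12,\tfrac12,\tfrac12,\pm\tfrac12).
\]
The $W$-translates of this larger cone form the normal fan of the convex hull of $W\cdot(4,4,2,0)$. Let $Y$ be the resulting smooth projective fourfold. There is a birational morphism $X_{D_4}\to Y$.

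Let $V=\{\pm\frac12\}^4$ be the vertex set of a cube. For $v\in V$, let $v^i$ be obtained by changing the sign of the $i$th coordinate, and write $v^{ij}=(v^i)^j$. The rays of $Y$ are the elements of $V$ and the eight coordinate rays $\pm\be_i$. Its maximal cones are
\[
\operatorname{cone}(v,\ v^l,\ 2v_i\be_i,\ 2v_j\be_j)\qquad\text{for }v\in V\text{ and distinct }i,j,l.
\]
In particular, the rays adjacent to $v$ are the four $v^l$ and the four $2v_i\be_i$. Write $y_{v,i}$ for the class of the ray $2v_i\be_i$, and $\bar y_{v,i}=y_{v^i,i}$ for the class of the opposite ray.

In $N/\ZZ v$, the vectors $2v_i\be_i$ generate the lattice and sum to zero, and $v^l$ equals $\sum_{i\neq l}2v_i\be_i$. Hence $D_v$ is the blow-up of $\PP^3$ at its four coordinate points. The classes $x_{v^l}$ restrict to the exceptional divisors $E_l$. For each $i$, the class $y_{v,i}+\sum_{l\ne i}x_{v^l}$ restricts to the pullback $H$ of a plane. Therefore
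\begin{equation}\label{eq:Pi}
\Pi_v=x_v\Big(y_{v,i}+\sum_{l\neq i}x_{v^l}\Big)\in A^2(Y)
\end{equation}
does not depend on $i$.

For $a\in A^1(Y)$, let $d_v(a)$ be the coefficient of $H$ when $a|_{D_v}$ is written in the basis $H,E_1,\dots,E_4$. Since $HE_l=0$, we have
\begin{equation}\label{eq:dd}
\int_Y\Pi_v\,ab=d_v(a)\,d_v(b)\qquad\text{for }a,b\in A^1(Y).
\end{equation}
The linear relation for the character $4v_1\be_1=\pm2\be_1$ is
\begin{equation}\label{eq:linear}
\sum_{w\in V}\epsilon_wx_w+2y_{v,1}-2\bar y_{v,1}=0,\qquad\text{where }\epsilon_w=4v_1w_1=\pm1.
\end{equation}
We have $d_v(y_{v,i})=1$, and $d_v$ vanishes on every other ray class except $x_v$. So \eqref{eq:linear} gives $d_v(x_v)=-2$.

\begin{lem}\label{lem:even}
For every $\xi\in A^2(Y)$, the number $\sum_{w\in V}\int_Y\Pi_w\,\xi$ is even.
\end{lem}

\begin{proof}
We may assume that $\xi=ab$, where $a$ and $b$ are classes of rays. If either ray lies in $V$, every term is even by \eqref{eq:dd}. Otherwise, the sum counts the vertices of the cube adjacent to two given coordinate rays. This number is $0$, $4$, or $8$.
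\end{proof}

\subsection{Type $D_4$}

\begin{prop}\label{prop:D4}
There is no Steenrod lift on $Y$, and hence none on $X_{D_4}$.
\end{prop}

\begin{proof}
Suppose that $\delta$ is a Steenrod lift on $Y$. Consider the matrix
\[
Q(v,w)=\int_Y\Pi_w\,\delta(x_v),\qquad v,w\in V.
\]
Its entries are even, because $Q(v,w)\equiv d_w(x_v)^2$ modulo $2$. We reach a contradiction by comparing a row sum with a column sum modulo $4$.

\smallskip
\noindent\textbf{Step 1}: we apply $\delta$ to the monomial relations. Let $a$ and $b$ be the classes of two distinct nonadjacent rays. Then $ab=0$, so we can define
\[
Z=b\,\delta(a)=-a\,\delta(b)\in A^3(Y).
\]
These two expressions show that $\int Zx_u=0$ unless $u$ is adjacent to both rays. The linear relations in $A^1(Y)$ give $\sum_u(\int Zx_u)\,u=0$. So if the common neighbors of the two rays are linearly independent, then $Z$ pairs to zero with every divisor, and $Z=0$. We use this in three cases.

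First, the common neighbors of $v$ and $-2v_i\be_i$ are $v^i$ and the three rays $2v_j\be_j$ with $j\ne i$. They are linearly independent, so
\begin{equation}\label{eq:vanish}
\bar y_{v,i}\,\delta(x_v)=0\qquad\text{and}\qquad x_v\,\delta(\bar y_{v,i})=0.
\end{equation}

Second, if $v$ and $w$ differ in at least three coordinates, they have at most one common neighbor. Hence $x_w\delta(x_v)=0$, and
\begin{equation}\label{eq:far}
Q(v,w)=0.
\end{equation}

Third, let $w=v^{ij}$, where $\{i,j,k,l\}=\{1,2,3,4\}$, and let $Z=x_w\delta(x_v)$. The common neighbors of $v$ and $w$ are $v^i$, $v^j$, $2v_k\be_k$, and $2v_l\be_l$. Up to scaling, their only linear relation is $v^i+v^j=2v_k\be_k+2v_l\be_l$. Thus $\int Zx_{v^i}=\int Zx_{v^j}$. Among the rays appearing in $y_{w,i}+\sum_{s\neq i}x_{w^s}$, the only common neighbor is $w^j=v^i$. So \eqref{eq:Pi} gives the first of the identities
\begin{equation}\label{eq:two}
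Q(v,v^{ij})=\int_Yx_{v^i}x_{v^{ij}}\,\delta(x_v),\qquad Q(v^{ij},v)=-Q(v,v^{ij}).
\end{equation}
The second follows by exchanging $v$ and $w$, which replaces $Z$ by $-Z$.

\smallskip
\noindent\textbf{Step 2}: the row and column indexed by $v$ have the same sum modulo $4$. By \eqref{eq:Pi}, \eqref{eq:vanish}, and \eqref{eq:two},
\begin{equation}\label{eq:one}
Q(v,v^i)=\int_Yx_{v^i}\Big(\bar y_{v,i}+\sum_{j\neq i}x_{v^{ij}}\Big)\delta(x_v)=\sum_{j\ne i}Q(v,v^{ij}).
\end{equation}
Put $S=\sum_{i<j}Q(v,v^{ij})$. Then \eqref{eq:one} gives $\sum_iQ(v,v^i)=2S$. Applying \eqref{eq:one} at the vertex $v^i$, and using the antisymmetry in \eqref{eq:two}, we also find
\[
\sum_iQ(v^i,v)=\sum_i\sum_{j\neq i}Q(v^i,v^j)=0.
\]
Together with \eqref{eq:far} and \eqref{eq:two}, these equations yield
\[
\sum_wQ(v,w)=Q(v,v)+3S,\qquad\sum_wQ(w,v)=Q(v,v)-S.
\]
The two sums differ by $4S$.

\smallskip
\noindent\textbf{Step 3}: we compute the two sums. Write $\delta(x_v)=x_v^2+2\xi$. By \eqref{eq:dd} and Lemma~\ref{lem:even},
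\[
\sum_wQ(v,w)=\sum_wd_w(x_v)^2+2\sum_w\int_Y\Pi_w\,\xi\equiv0\pmod4.
\]
Next, apply $\delta$ to \eqref{eq:linear} and multiply by $\Pi_v$. The last term vanishes by \eqref{eq:vanish}, leaving
\[
\sum_w\epsilon_wQ(w,v)=-2\int_Y\Pi_v\,\delta(y_{v,1}).
\]
The integral is odd, since it is congruent to $d_v(y_{v,1})^2=1$ modulo $2$. The entries of $Q$ are even, so the signs $\epsilon_w$ do not matter modulo $4$. Hence $\sum_wQ(w,v)\equiv2\pmod4$, which contradicts Step 2.

The statement for $X_{D_4}$ follows from Lemma~\ref{lem:descend}.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Condition (d) gives a binomial formula by Proposition~\ref{prop:ABG}, and a binomial formula gives (a) by Proposition~\ref{prop:binomial}. Clearly (a) implies (b), and (b) implies (c) by Proposition~\ref{prop:lift}. Both theorems follow once we show that (c) implies (d).

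Suppose that (d) fails. The Dynkin diagrams of $C_n$ for $n\geq3$ and of $F_4$ contain $C_3$. Those of $D_n$ for $n\geq 4$ and of $E_6$, $E_7$, $E_8$ contain $D_4$. So some set of simple roots of $\Phi$ generates a subsystem $\Psi$ of type $C_3$ or $D_4$.

The inclusion of root lattices induces a toric morphism $f\colon X_\Phi\to X_\Psi$, because each root of $\Psi$ has constant sign on each chamber of $\Phi$. Let $\sigma$ be the cone spanned by the fundamental coweights of the remaining simple roots. Then $\sigma^\perp\cap M$ is the root lattice of $\Psi$, and the star of $\sigma$ is $\Sigma_\Psi$. Hence $f$ maps the orbit closure of $\sigma$ isomorphically onto $X_\Psi$, so $f$ has a section. By Lemma~\ref{lem:descend} and Propositions~\ref{prop:C3} and~\ref{prop:D4}, there is no Steenrod lift on $X_\Phi$.
\end{proof}

\section{Constructing isomorphisms}\label{sec:construction}

We now construct isomorphisms that send each $x_\rho$ to a class supported on $D_\rho$. This support condition allows us to push them forward. Throughout, $R$ is a subring of $\QQ$.

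\subsection{Additive families}

\begin{defn}
An \textbf{additive family} on $X$ over $R$ is a collection of classes $z_\rho\in K(X)_R$, one for each ray, such that $z_\rho$ is the pushforward of a rank one class in $K(D_\rho)_R$ and
\[
\sum_\rho\langle m,u_\rho\rangle z_\rho=0\qquad\text{for all }m\in M.
\]
\end{defn}

\begin{prop}\label{prop:family}
For any additive family, $x_\rho\mapsto z_\rho$ defines a ring isomorphism $A^\bullet(X)_R\to K(X)_R$.
\end{prop}

\begin{proof}
The restriction $K(X)\to K(D_\rho)$ is surjective, since it is surjective on line bundles. By the projection formula, $z_\rho$ is the product of $[\cO_{D_\rho}]$ with a class of rank one. So the $z_\rho$ satisfy the monomial relations of $A^\bullet(X)$, and $c_1(z_\rho)=x_\rho$. They satisfy the linear relations by definition. Now apply Lemma~\ref{lem:iso}.
\end{proof}

\begin{prop}\label{prop:push}
Let $N'\subseteq N$ be lattices whose index $\nu$ is finite and invertible in $R$. Let $X'$ and $X$ be smooth projective toric varieties with these cocharacter lattices, such that the fan of $X'$ refines the fan of $X$. If $X'$ has an additive family over $R$, then so does $X$.
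\end{prop}

\begin{proof}
Let $f\colon X'\to X$ be the toric morphism, and let $(z'_\gamma)$ be an additive family on $X'$. For a ray $\gamma$ of $X'$, write its primitive generator in $N'$ as $\sum_\rho a_{\rho\gamma}u_\rho$, using only the rays of the smallest cone of $X$ that contains $\gamma$. The $a_{\rho\gamma}$ are integers. Set
\[
z_\rho=\frac1\nu\sum_\gamma a_{\rho\gamma}\,f_*z'_\gamma.
\]
Pushing forward the linear relations for the $z'_\gamma$ gives the linear relations for the $z_\rho$.

If $a_{\rho\gamma}\neq0$, then $f(D_\gamma)\subseteq D_\rho$. Hence $z_\rho$ is the pushforward of a class on $D_\rho$. The only term that contributes to the rank of this class is $\gamma=\rho$, because for the other terms $f(D_\gamma)$ is a proper subvariety of $D_\rho$. For $\gamma=\rho$, the map $D_\gamma\to D_\rho$ has degree $\nu/a_{\rho\rho}$. So the rank is one.
\end{proof}

\subsection{A local construction}

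Let $T$ be the torus of $X$. We write $e^m$ for the elements of the standard basis of the group ring $R[M]$, and $J$ for its augmentation ideal. Thus $m\mapsto 1-e^m$ identifies $M_R$ with $J/J^2$.

By \cite{VV03}, restriction to the fixed points identifies $K_T(X)_R$ with a ring of tuples $(f_\sigma)$ in $R[M]$, indexed by the maximal cones. The condition on a tuple is that $f_\sigma\equiv f_{\sigma'}$ modulo $1-e^\alpha$ whenever $\sigma$ and $\sigma'$ share a wall with primitive normal $\alpha$. The same description applies to $K_T(D_\rho)_R$, using the maximal cones that contain $\rho$. The forgetful map to $K(X)_R$ kills $J\cdot K_T(X)_R$.

For a maximal cone $\sigma$, let $(m_{\sigma,\rho})_{\rho\subseteq\sigma}$ be the basis of $M$ dual to its primitive generators. We choose signs so that $[\cO_{D_\rho}]$ restricts to $1-e^{m_{\sigma,\rho}}$ at $\sigma\supseteq\rho$.

\begin{prop}\label{prop:local}
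Suppose that additive maps $c_\sigma\colon M\to J$, one for each maximal cone, satisfy the following conditions.
\begin{enumerate}
\item For all $m$ and $\sigma$, we have $c_\sigma(m)\equiv1-e^m$ modulo $J^2$.
\item For all $\rho\subseteq\sigma$, the element $c_\sigma(m_{\sigma,\rho})$ is divisible by $1-e^{m_{\sigma,\rho}}$.
\item For all $m$, the tuple $(c_\sigma(m))_\sigma$ lies in $J\cdot K_T(X)_R$.
\end{enumerate}
Then $X$ has an additive family over $R$.
\end{prop}

\begin{proof}
Fix $\rho$, and put $q_\sigma=c_\sigma(m_{\sigma,\rho})/(1-e^{m_{\sigma,\rho}})$ for $\sigma\supseteq\rho$. By (1), the augmentation of $q_\sigma$ is $1$.

Suppose that $\sigma,\sigma'\supseteq\rho$ share a wall with primitive normal $\alpha$. Then $m_{\sigma,\rho}$ and $m_{\sigma',\rho}$ have the same nonzero image in $M/\ZZ\alpha$. Up to sign, $\alpha$ belongs to the dual basis of $\sigma'$. So (3) and (2) give
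\[
c_\sigma(m_{\sigma,\rho})\equiv c_{\sigma'}(m_{\sigma,\rho})\equiv c_{\sigma'}(m_{\sigma',\rho})\pmod{1-e^\alpha}.
\]
Since $R[M/\ZZ\alpha]$ is a domain, it follows that $q_\sigma\equiv q_{\sigma'}$ modulo $1-e^\alpha$. Thus $(q_\sigma)$ is a rank one class in $K_T(D_\rho)_R$.

Its pushforward $\tilde z_\rho\in K_T(X)_R$ has value $c_\sigma(m_{\sigma,\rho})$ at $\sigma\supseteq\rho$, and value $0$ elsewhere. Because $m=\sum_{\rho\subseteq\sigma}\langle m,u_\rho\rangle m_{\sigma,\rho}$, we have
\[
\sum_\rho\langle m,u_\rho\rangle\tilde z_\rho=(c_\sigma(m))_\sigma.
\]
By (3), the images of the $\tilde z_\rho$ in $K(X)_R$ form an additive family.
\end{proof}

\begin{eg}\label{eg:B}
The following recasts the substitution of \cite[Theorem 3.2]{EFLS}. In type $B_n$, where $M=\ZZ^n$, let $\epsilon_i$ be the sign of the $i$th coordinate on the interior of $\sigma$. Set
\[
c_\sigma(\epsilon_i\be_i)=1-e^{\epsilon_i\be_i}.
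\]
Condition (1) is clear. The dual basis of $\sigma$ consists of vectors $\epsilon_i\be_i$ and $\epsilon_i\be_i-\epsilon_j\be_j$, and $c_\sigma$ sends the latter to $e^{\epsilon_j\be_j}-e^{\epsilon_i\be_i}$. This gives (2). Finally, $c_\sigma(\be_i)=(1-e^{\be_i})g_\sigma$, where $g_\sigma=1$ if $\epsilon_i=1$ and $g_\sigma=e^{-\be_i}$ otherwise. The tuple $(g_\sigma)$ lies in $K_T(X_{B_n})$, which gives (3). So $X_{B_n}$ has an additive family over $\ZZ$.
\end{eg}

For a general root system, we use a map that does not depend on the chamber. It is modeled on the generalized Cayley maps from a reductive group to its Lie algebra \cite{BR85,KM03}.

\begin{prop}\label{prop:cayley}
Let $\Phi$ be irreducible, and suppose that $2h$ is invertible in $R$. Then the maps
\[
c_\sigma(m)=\frac1{2h}\sum_{\beta\in\Phi}\langle m,\beta^\vee\rangle\,(1-e^\beta)
\]
satisfy the conditions of Proposition~\ref{prop:local}. The resulting isomorphism $A^\bullet(X_\Phi)_R\to K(X_\Phi)_R$ is $W$-equivariant.
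\end{prop}

\begin{proof}
The operator $m\mapsto\sum_\beta\langle m,\beta^\vee\rangle\beta$ commutes with $W$, so it is a scalar. Its trace is $2|\Phi|=2nh$, so the scalar is $2h$. This proves (1).

Each $m_{\sigma,\rho}$ is a root $\alpha$. In $c_\sigma(\alpha)$, the terms indexed by $\beta$ and $s_\alpha\beta$ have opposite coefficients, and $e^\beta-e^{s_\alpha\beta}$ is divisible by $1-e^\alpha$. This proves (2).

Condition (3) holds because the tuple is constant with value in $J$. Lastly, the map $c_\sigma\colon M\to J$ commutes with $W$. So $w\cdot z_\rho=z_{w\rho}$ for all $w\in W$, which gives the equivariance.
\end{proof}

\subsection{Fourfolds}

In type $F_4$ we have $2h=24$. The following general statement removes the prime $3$.

\begin{prop}\label{prop:fourfold}
If $X$ has dimension four and $R=\ZZ[1/2]$, then $K(X)_R\cong A^\bullet(X)_R$.
\end{prop}

\begin{proof}
Choose a basis $L_1,\dots,L_k$ of $\Pic(X)$, and put $a_i=c_1(L_i)$. The classes
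\[
\xi_i=([L_i]-1)-\tfrac12([L_i]-1)^2
\]
satisfy $\ch(\xi_i)=a_i+(\text{terms of degree at least }3)$.

Let $P$ be the kernel of $\Sym^2A^1(X)_R\to A^2(X)_R$. For $q\in P$, the class $\ch(q(\xi_1,\dots,\xi_k))$ is concentrated in degree four. Its degree $b(q)$ equals $\chi(q(\xi_1,\dots,\xi_k))$, so it lies in $R$. Since $A^2(X)_R$ is free, $P$ is a direct summand, and $b$ extends to a linear map $\Sym^2A^1(X)_R\to R$.

By Poincar\'e duality there are classes $Z_i\in A^3(X)_R$ with $\int Z_ia_j=\frac12b(a_ia_j)$. Write $Z_i$ as a cubic form in the $a_j$, and let $\zeta_i$ be the same form evaluated at the $\xi_j$. Put $\xi_i'=\xi_i-\zeta_i$. Then
\[
\ch(\xi'_i\xi'_j)=\ch(\xi_i\xi_j)-(Z_ia_j+Z_ja_i),
\]
and the correction term has degree $b(a_ia_j)$. So the $\xi'_i$ satisfy every relation in $P$.

If $q$ is homogeneous of degree $d\geq3$, then $\ch(q(\xi'))-q(a)$ has only terms of degree at least $d+2>4$, so it vanishes. Hence $a_i\mapsto\xi'_i$ respects all the relations of $A^\bullet(X)_R$. It is an isomorphism by Lemma~\ref{lem:iso}.
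\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The fan $\Sigma_{B_n}$ refines the fan of $X$, and the lattices agree. By Example~\ref{eg:B} and Proposition~\ref{prop:push}, $X$ has an additive family over $\ZZ$. Now apply Proposition~\ref{prop:family}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Types $A$, $B$, and $G_2$ are covered by Theorem~\ref{thm:B}. In types $C_n$ and $D_n$, the fan $\Sigma_{B_n}$ refines $\Sigma_\Phi$, and its lattice $\ZZ^n$ has index two in $N$. So Example~\ref{eg:B} and Propositions~\ref{prop:push} and~\ref{prop:family} give an isomorphism over $\ZZ[1/2]$. Type $F_4$ follows from Proposition~\ref{prop:fourfold}.

Proposition~\ref{prop:cayley} gives the equivariant statement. It also covers $E_6$, $E_7$, and $E_8$, where $2h$ equals $24$, $36$, and $60$ respectively.
\end{proof}

\begin{rem}\label{rem:open}
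Theorems~\ref{thm:B} and~\ref{thm:C} decide whether $K(X_\Phi)$ and $A^\bullet(X_\Phi)$ are isomorphic after localizing at a prime $p$, for all irreducible $\Phi$ and all $p$, with four exceptions. These are $p=3$ in types $E_6$, $E_7$, $E_8$, and $p=5$ in type $E_8$. We have not settled these cases.

Our results also stop short of a theory of Coxeter matroids in all types. Theorem~\ref{thm:C} assigns a Chow class to every lattice generalized $\Phi$-permutohedron, through its line bundle. We prove no positivity or log-concavity for these classes. Theorem~\ref{thm:B} shows that, outside types $A$, $B$, and $G_2$, such a theory cannot rest on an integral isomorphism for $X_\Phi$.
\end{rem}

\end{document}
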